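# No ultimate regime in two-dimensional Rayleigh–Bénard convection with Navier slip

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two-dimensional Rayleigh–Bénard convection between Navier-slip walls satisfies $\mathrm{Nu}\le C\,\mathrm{Ra}^{2/5}$. The bound holds for every positive slip length and for smooth walls of arbitrary curvature, uniformly in the Prandtl number. At fixed Prandtl number and fixed finite slip length, the best exponent previously known was $1/2$. For flat walls and fixed Prandtl number we also prove that $\mathrm{Nu}=o(\mathrm{Ra}^{1/2})$ whenever the slip length is much larger than $\mathrm{Ra}^{-1/2}$. The proofs use the boundary condition for the vorticity and never estimate the pressure.

## 1. Introduction

Let
$$\Omega=\{x\in(\mathbb R/\Gamma\mathbb Z)\times\mathbb R:\ g_-(x_1)<x_2<g_+(x_1)\},$$
where $g_-<g_+$ are smooth. Denote the two walls by $\gamma_\pm$. The *flat layer* is the case $g_-=0$, $g_+=1$. We consider
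$$
\mathrm{Pr}^{-1}(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla p=\mathrm{Ra}\,Te_2,\qquad \operatorname{div}u=0,\qquad \partial_tT+u\cdot\nabla T=\Delta T,
$$
with $T=1$ on $\gamma_-$, $T=0$ on $\gamma_+$, and the Navier condition
$$
u\cdot n=0,\qquad \big(2(\mathbb Du)n+\alpha u\big)\cdot n^\perp=0\qquad\text{on }\partial\Omega .
$$
Here $n$ is the outer normal, $n^\perp=(-n_2,n_1)$, $\mathbb Du$ is the symmetric gradient, and $\alpha\ge0$ is a smooth friction coefficient. For constant $\alpha$, the slip length is $L_s=1/\alpha$. The case $\alpha=0$ is called stress-free.

A *solution* is smooth on $\overline\Omega\times[0,\infty)$ and satisfies $0\le T\le1$. This is the usual setting: two-dimensional solutions are smooth for positive times, and the maximum principle preserves $0\le T\le1$. The Nusselt number is
$$
\mathrm{Nu}=\frac{\langle q\rangle}{\Gamma},\qquad q(t)=\int_{\gamma_-}\partial_nT,\qquad \langle f\rangle=\limsup_{t\to\infty}\frac1t\int_0^tf .
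$$

A central question is whether convection reaches the *ultimate regime* predicted by Kraichnan [10] and Spiegel. In that regime $\mathrm{Nu}\sim\mathrm{Ra}^{1/2}$, possibly up to logarithms, as $\mathrm{Ra}\to\infty$ with $\mathrm{Pr}$ fixed.

### Previous results

The classical bound $\mathrm{Nu}\lesssim\mathrm{Ra}^{1/2}$ is due to Howard [9] and Doering–Constantin [7]. It also holds with Navier slip [2, 8].

For flat stress-free walls, Whitehead and Doering [15] excluded the ultimate regime by proving $\mathrm{Nu}\lesssim\mathrm{Ra}^{5/12}$. The recent preprint [16] lowers the stress-free exponent to $2/5$.

Friction or curvature makes the wall vorticity nonzero, and much less is known in that case.

* For flat walls, Drivas, Nguyen and Nobili [8] proved $\mathrm{Nu}\lesssim\mathrm{Ra}^{5/12}+L_s^{-2}\mathrm{Ra}^{1/2}$ when $L_s\mathrm{Pr}\ge\mathrm{Ra}^{3/4}$.
* Bleitner and Nobili [3] improved this to
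$$
\mathrm{Nu}\lesssim
\begin{cases}
\mathrm{Ra}^{5/12}+(L_s\mathrm{Pr})^{-1/6}\mathrm{Ra}^{1/2},&L_s\ge1,\\[2pt]
\mathrm{Ra}^{5/12}+L_s^{-2/13}\mathrm{Ra}^{5/13}+L_s^{-1/3}\mathrm{Ra}^{1/3}+L_s^{-2/3}\mathrm{Pr}^{-1/6}\mathrm{Ra}^{1/2},&L_s<1.
\end{cases}
$$
* For curved walls, they proved $\mathrm{Nu}\lesssim\mathrm{Ra}^{3/7}$ when $\mathrm{Pr}\ge\mathrm{Ra}^{5/7}$, under smallness conditions on friction and curvature [2].

See also the thesis [1], and [14] for $\mathrm{Pr}=\infty$. To our knowledge, no exponent below $1/2$ was known for any fixed $\mathrm{Pr}<\infty$ and fixed $L_s<\infty$.

### New results

**Theorem 1.** *Let $\Lambda=1+\max\alpha$. For all $\mathrm{Ra}\ge2$ and all $\mathrm{Pr}\in(0,\infty)$, every solution satisfies*
$$
\mathrm{Nu}\le C\Big(\mathrm{Ra}^{2/5}+(\Lambda\log\mathrm{Ra})^{4/3}\,\mathrm{Ra}^{1/3}\Big).
$$
*The constant depends only on $\Omega$, except that it may also depend on $\alpha$ if both walls are flat and $\alpha$ is not constant. In all cases,*
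$$
\mathrm{Nu}\le C(\Omega,\alpha)\,\mathrm{Ra}^{2/5}\qquad\text{uniformly in }\mathrm{Pr}.
$$

Thus no fixed channel of this kind has an ultimate regime, however small its positive slip length. For constant friction, the $\mathrm{Ra}^{2/5}$ bound holds uniformly for $L_s\ge\mathrm{Ra}^{-1/20}\log\mathrm{Ra}$. The second theorem reaches much shorter slip lengths.

**Theorem 2.** *In the flat layer with constant $\alpha\ge0$, for all $\mathrm{Ra}\ge1$, $\mathrm{Pr}>0$ and $\Gamma>0$, every solution satisfies*
$$
\mathrm{Nu}\le C\Big(\mathrm{Ra}^{2/5}+\Big(\frac{\alpha}{\mathrm{Pr}}\Big)^{1/7}\mathrm{Ra}^{3/7}+(\alpha\,\mathrm{Ra})^{1/3}\log^2\Big(e+\frac{\mathrm{Ra}}{\alpha^2}\Big)\Big).
$$
*Here $C$ is an absolute constant, and the last term is read as zero if $\alpha=0$.*

With $\mu=L_s\mathrm{Ra}^{1/2}$, this says
$$
\frac{\mathrm{Nu}}{\mathrm{Ra}^{1/2}}\le C\Big(\mathrm{Ra}^{-1/10}+(\mathrm{Pr}\,\mu)^{-1/7}+\mu^{-1/3}\log^2(e+\mu^2)\Big).
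$$
At fixed $\mathrm{Pr}$ we therefore have $\mathrm{Nu}=o(\mathrm{Ra}^{1/2})$ as soon as $L_s\mathrm{Ra}^{1/2}\to\infty$. The bound of [3] gives this only when $L_s\to\infty$. So the scaling $\mathrm{Nu}\asymp\mathrm{Ra}^{1/2}$ requires a slip length at most of the order of the thermal boundary layer thickness $1/\mathrm{Nu}$.

We do not claim that $2/5$ is optimal, and we do not treat no-slip walls or three dimensions. We have seen only excerpts of [16], and claim no novelty for the flat stress-free case of our statements or arguments.

### Method

With friction, the enstrophy balance contains a boundary term of the form $\alpha\int p\,\partial_1u_1$. Estimating this pressure produces the restrictions on $\mathrm{Pr}$ in [2, 3, 8].

We follow instead the idea of Chen, Liang and Tsai [4], who proved local boundary gradient estimates for the Stokes system with no assumption on the pressure. Under the Navier condition, the vorticity solves a parabolic problem whose boundary data are of lower order. One can therefore localize, estimate the vorticity directly, and absorb the boundary data by interpolation.

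For Theorem 1 we prove a version of this estimate that is local in time and independent of the size of the advection term (Proposition 8). It uses Nash's smoothing argument [12]. It also uses the comparison with the boundary maximum of the vorticity from [11]. That comparison was applied globally in time in [8], where it gives a vorticity bound of order $\mathrm{Ra}$. We need a bound below $\mathrm{Ra}^{4/5}$ for the wall vorticity, and we obtain one on average by working on short time windows.

For Theorem 2 we use a multiplier that vanishes on the walls, so that only the boundary values of the vorticity appear. Demmel [6] uses multipliers of product form for a similar purpose in the inviscid limit. In ours, the thickness of the cutoff layer depends on the vorticity itself, and a Riccati identity absorbs the advection term.

## 2. Preliminaries

Write $R=\mathrm{Ra}$, $N=\mathrm{Nu}$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. In Sections 2 and 3, implicit constants have the dependence stated in Theorem 1.

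We use the following standard inequalities on $\Omega$:

* Korn: $\|V\|_{H^1}\lesssim\|\mathbb DV\|_2+\|V\|_2$.
* Div–curl: $\|V\|_{W^{1,4}}\lesssim\|\operatorname{curl}V\|_4+\|\operatorname{div}V\|_4+\|V\|_4$ if $V\cdot n=0$.
* Gagliardo–Nirenberg: $\|V\|_\infty\lesssim\|V\|_2^{1/3}\|V\|_{W^{1,4}}^{2/3}$.
* Nash: $\|f\|_2^2\lesssim\|f\|_1\|\nabla f\|_2$ for $f\in H^1_0(\Omega)$.

By uniformization of doubly connected domains and the Kellogg–Warschawski theorem, there is a conformal map $\Phi$ from a flat layer $(\mathbb R/\Gamma'\mathbb Z)\times(0,1)$ onto $\Omega$. It extends to a smooth diffeomorphism of the closures and sends the bottom to $\gamma_-$. Let $\rho$ be the second component of $\Phi^{-1}$. In the flat layer we take $\Phi=\mathrm{id}$, so that $\rho=x_2$.

From now on we use $\mathrm{Pr}\,t$ as the time variable and call it $t$ again. Long-time averages are unchanged. The temperature and the vorticity $\omega=\partial_1u_2-\partial_2u_1$ satisfy
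$$
\mathrm{Pr}\,\partial_tT+u\cdot\nabla T=\Delta T, \tag{1}
$$
$$
\partial_t\omega+\mathrm{Pr}^{-1}u\cdot\nabla\omega-\Delta\omega=R\,\partial_1T. \tag{2}
$$

Define the curvature by $\partial_{n^\perp}n=\kappa n^\perp$. On the boundary, $\omega=2n^\perp\cdot(\mathbb Du)n-2n\cdot\partial_{n^\perp}u$. Differentiating $u\cdot n=0$ along the boundary gives the known formula [5]
$$
\omega=(2\kappa-\alpha)\,u\cdot n^\perp\qquad\text{on }\partial\Omega. \tag{3}
$$

### The energy budget

The energy identity is
$$
\frac12\frac d{dt}\|u\|_2^2+Y=R\int_\Omega Tu_2,\qquad Y(t):=2\|\mathbb Du\|_2^2+\int_{\partial\Omega}\alpha|u|^2. \tag{4}
$$
Let $d_\Omega=\max g_+-\min g_-$ and $b=\max g_+-x_2\in[0,d_\Omega]$. Testing (1) with $b$ gives
$$
\mathrm{Pr}\,\frac d{dt}\int_\Omega bT=-\int_\Omega Tu_2+\int_{\partial\Omega}b\,\partial_nT-\Gamma .
$$
Since $0\le T\le1$, we have $\partial_nT\ge0$ on $\gamma_-$ and $\partial_nT\le0$ on $\gamma_+$. The boundary integral is therefore at most $d_\Omega q$. Averaging in time and using (4), we obtain
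$$
\langle Y\rangle\le d_\Omega\,\Gamma RN. \tag{5}
$$

The next lemma deals with the degeneration of Korn's inequality between flat walls as $\alpha\to0$.

**Lemma 3.** *There is a smooth divergence-free field $v$, tangent to $\partial\Omega$, with $\operatorname{curl}v=\omega$ and $v_2=u_2$, such that*
$$
\|v\|_{H^1}^2\lesssim Y,\qquad \max_{\partial\Omega}|\omega|\lesssim\Lambda\|v\|_\infty,\qquad \frac d{dt}\|v\|_2^2\le C\big(RY^{1/2}+Y\big). \tag{6}
$$

*Proof.* A periodic field with $\mathbb DV=0$ is constant. A nonzero constant field is tangent to both walls only if both are flat, and it is then a multiple of $e_1$. Korn's inequality and the usual compactness argument therefore give $\|u\|_{H^1}^2\lesssim Y$ in each of the following cases:

* at least one wall is not flat;
* both walls are flat and $\alpha\ge1$ is constant;
* both walls are flat and $\alpha$ is not constant.

Only in the third case does the constant depend on $\alpha$. In all three cases take $v=u$ and use (3) and (4).

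It remains to treat flat walls with constant $\alpha<1$. Let $m(t)$ be the spatial mean of $u_1$, and set $v=u-(1-\alpha)me_1$. The same compactness argument gives $\|u-me_1\|_{H^1}^2\lesssim Y$. By the trace inequality,
$$
\alpha m^2\lesssim\alpha\int_{\partial\Omega}u_1^2+\int_{\partial\Omega}(u_1-m)^2\lesssim Y.
$$
This proves the first estimate. The mean of $v_1$ is $\alpha m$, so on the walls $|\omega|=\alpha|u_1|\le|v_1|+\alpha|m|\le2\|v\|_\infty$.

Finally, $\|v\|_2^2=\|u\|_2^2-(1-\alpha^2)|\Omega|m^2$. Integrating the horizontal momentum equation gives $|\Omega|m'=-\alpha\int_{\partial\Omega}u_1$. Hence $|mm'|\lesssim Y$, and (4) gives the third estimate. ∎

### Heat flux in terms of vorticity

We localize the heat flux near the wall, as in [13]. Put
$$
I_\delta(t)=\frac1\Gamma\int_\Omega\frac{|\omega|}{\delta+\rho}\,dx .
$$

**Lemma 4.** *For $0<\delta\le1$,*
$$
N\le C_0\big(\delta^{-1}+\delta\langle I_\delta\rangle\big). \tag{7}
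$$
*The constant $C_0\ge1$ depends only on $\Omega$. It is absolute for the flat layer.*

*Proof.* Write $u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$, where $\psi$ is periodic and constant on each wall. Pull back $T,\psi,\omega$ by $\Phi$, keeping their names, and call the new coordinates $(x_1,z)$. With $J=|\Phi'|^2\asymp1$,
$$
\mathrm{Pr}\,J\partial_tT+\nabla^\perp\psi\cdot\nabla T=\Delta T,\qquad \Delta\psi=J\omega .
$$
The flux $q$ is conformally invariant. Testing with $\chi=(1-z/\delta)_+$ gives
$$
q=\mathrm{Pr}\,\frac d{dt}\int J\chi T+\frac1\delta\int_{z<\delta}T\,\partial_1\psi+\frac1\delta\int\big(1-T(x_1,\delta)\big)\,dx_1 .
$$
Consequently
$$
\Gamma N\le\frac{\Gamma'}\delta+\frac1\delta\Big\langle\int_{z<\delta}|\partial_1\psi|\Big\rangle. \tag{8}
$$

Up to an affine function of $z$, $-\psi$ is the Green potential in $\mathbb R\times(0,1)$ of the periodic extension of $J\omega$. The Green function at horizontal separation $s$ and heights $z,\zeta$ is
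$$
G(s,z,\zeta)=\frac1{4\pi}\log\frac{\cosh\pi s-\cos\pi(z+\zeta)}{\cosh\pi s-\cos\pi(z-\zeta)} .
$$
It is even in $s$ and decreases to zero in $|s|$. Since $(\sin a)/a$ decreases on $(0,\pi)$, for $z\ne\zeta$ we get
$$
\int_{\mathbb R}|\partial_sG|\,ds=2G(0,z,\zeta)=\frac1\pi\log\frac{\sin\frac\pi2(z+\zeta)}{\sin\frac\pi2|z-\zeta|}\le\frac1\pi\log\frac{z+\zeta}{|z-\zeta|}.
$$
Moreover,
$$
\int_0^\delta\log\frac{z+\zeta}{|z-\zeta|}\,dz\le\frac{C\delta^2}{\delta+\zeta}.
$$
Indeed, the integrand is at most $4z/\zeta$ if $\zeta\ge2\delta$, and at most $\log(3\delta/|z-\zeta|)$ otherwise. By Fubini's theorem,
$$
\int_{z<\delta}|\partial_1\psi|\le C\delta^2\int\frac{J|\omega|}{\delta+z}=C\delta^2\,\Gamma I_\delta .
$$
Insert this in (8). ∎

By (4) and (6), $\langle Y\rangle\lesssim R^2$. By Cauchy–Schwarz, $I_\delta\lesssim\delta^{-1/2}Y^{1/2}$. Hence (7) shows that $N$ is finite. Taking $\delta=R^{-1/2}$ and using (5), we recover the classical bound
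$$
N\lesssim R^{1/2}. \tag{9}
$$
If $N\ge2C_0$, then (7) also gives
$$
N^2\le4C_0^2\,\langle I_\delta\rangle\qquad\text{for }\delta=2C_0/N. \tag{10}
$$
Both theorems will follow from bounds on $\langle I_\delta\rangle$.

## 3. Proof of Theorem 1

### Two inequalities at fixed time

**Lemma 5.** *If $\varphi\ge0$ is Lipschitz and vanishes on $\partial\Omega$, then*
$$
\int_\Omega\frac\varphi\rho\lesssim\|\varphi\|_2^{1/3}\,\|\nabla(\varphi^2)\|_2^{1/3}.
$$

*Proof.* Using $\Phi$, we may assume that the layer is flat. On a vertical segment, let $a=\|\varphi\|_{L^2(0,1)}$ and $b=\|\partial_z(\varphi^2)\|_{L^2(0,1)}$. We may assume both are positive. Then $\varphi(z)\le z^{1/4}b^{1/2}$. Splitting the integral at height $\ell$ gives, for every $\ell>0$,
$$
\int_0^1\frac\varphi z\,dz\le4\ell^{1/4}b^{1/2}+a\ell^{-1/2}.
$$
With $\ell^{3/4}=ab^{-1/2}$, the right side equals $5(ab)^{1/3}$. Integrate horizontally and apply Hölder's inequality. ∎

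**Lemma 6.** *Let $h\ge0$ and $\varphi=(|\omega|-h)_+$. For $0<r\le1$,*
$$
\|v\|_\infty\lesssim r^{-1}\|v\|_2+rh+r^{1/2}\|\varphi\|_4 .
$$

*Proof.* Let $U=\|v\|_\infty=|v(x_0)|$ and $V=(1-\operatorname{dist}(x,x_0)/r)_+\,v$. This field is tangent to $\partial\Omega$, and its support has area at most $\pi r^2$. Since $|\omega|\le h+\varphi$, the div–curl inequality gives
$$
\|V\|_{W^{1,4}}\lesssim r^{1/2}h+\|\varphi\|_4+r^{-1/2}U.
$$
By the Gagliardo–Nirenberg inequality,
$$
U\lesssim\big(r^{-1}\|v\|_2\big)^{1/3}\big(rh+r^{1/2}\|\varphi\|_4+U\big)^{2/3}.
$$
Young's inequality finishes the proof. ∎

### Smoothing above the boundary maximum

**Lemma 7.** *Let $0\le\sigma<\sigma'\le t_1$. Suppose $|\omega|\le h$ on $\partial\Omega\times[\sigma,t_1]$ for a constant $h$. Put $\varphi=(|\omega|-h)_+$ and $Z=\int_\sigma^{t_1}Y$. Then*
$$
\sup_{[\sigma',t_1]}\|\varphi\|_4^4+\int_{\sigma'}^{t_1}\|\nabla(\varphi^2)\|_2^2\,dt\lesssim R^2Z+\frac{Z^2}{(\sigma'-\sigma)^3}.
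$$

*Proof.* Let $X=\|\varphi\|_4^4$ and $D=\|\nabla(\varphi^2)\|_2^2=4\int\varphi^2|\nabla\omega|^2$. Test (2) with $4\varphi^3\operatorname{sgn}\omega$, which vanishes on the walls. The advection term integrates to zero. Since $|T|\le1$,
$$
X'+12\int\varphi^2|\nabla\omega|^2=-12R\int T\varphi^2\partial_1\omega\le6\int\varphi^2|\nabla\omega|^2+6R^2\|\omega\|_2^2 .
$$
Thus $X'+D\le a$, where $a=6R^2\|\omega\|_2^2\lesssim R^2Y$. Nash's inequality for $\varphi^2$ gives $X^2\lesssim Y^2D$.

Set $W(t)=X(t)+\int_t^{t_1}a$ and $A=\int_\sigma^{t_1}a\lesssim R^2Z$. Then $W'\le-D$, so the quantity to be estimated is at most $2W(\sigma')$. If $W(\sigma')\le2A$, we are done.

Otherwise $W>2A$ on $[\sigma,\sigma']$, and so $X\ge W/2>0$ there. On that interval $Y>0$ and
$$
(1/W)'\ge D/W^2\gtrsim Y^{-2}.
$$
Jensen's inequality now gives
$$
\frac1{W(\sigma')}\gtrsim\int_\sigma^{\sigma'}Y^{-2}\ge\frac{(\sigma'-\sigma)^3}{Z^2}.\qquad∎
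$$

### A local estimate without pressure

**Proposition 8.** *There is a constant $r_0\in(0,1]$ with the following property. Let $t_0\ge0$, $0<\tau\le1$ and $0<r\le r_0/\Lambda$. Put*
$$
y=\frac1\tau\int_{t_0}^{t_0+3\tau}Y,\qquad B=\tau R^2y+\frac{y^2}\tau .
$$
*Then there is a number $h$ such that $|\omega|\le h$ on $\partial\Omega\times[t_0+2\tau,t_0+3\tau]$,*
$$
h\lesssim\Lambda r^{-1}\big(y^{1/2}+R\tau\big)+\Lambda r^{1/2}B^{1/4}, \tag{11}
$$
*and $\varphi=(|\omega|-h)_+$ satisfies*
$$
\int_{t_0+2\tau}^{t_0+3\tau}\|\nabla(\varphi^2)\|_2^2\,dt\lesssim B. \tag{12}
$$

*Proof.* Take $t_0=0$. By (6), there is a time in $[0,\tau]$ at which $\|v\|_2^2\lesssim y$. Integrating the last inequality in (6) from that time gives
$$
\sup_{[\tau,3\tau]}\|v\|_2^2\lesssim y+R\tau y^{1/2}+\tau y\lesssim\big(y^{1/2}+R\tau\big)^2. \tag{13}
$$

For $k\ge0$, let
$$
\sigma_k=\tau+2^{-k-1}\tau,\qquad h_k=\max_{\partial\Omega\times[\sigma_k,3\tau]}|\omega| .
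$$
The sequence $h_k$ is bounded because the solution is smooth. Lemma 7, with $\sigma=\sigma_{k+1}$, $\sigma'=\sigma_k$, $t_1=3\tau$ and $Z\le\tau y$, gives
$$
\sup_{[\sigma_k,3\tau]}\big\|(|\omega|-h_{k+1})_+\big\|_4\lesssim2^{3k/4}B^{1/4}.
$$
Combine this with the boundary estimate in (6), Lemma 6 and (13). We obtain
$$
h_k\le C_1\Lambda r\,h_{k+1}+C_1\Lambda\Big(r^{-1}\big(y^{1/2}+R\tau\big)+2^{3k/4}r^{1/2}B^{1/4}\Big),
$$
where $C_1\ge1$ is independent of $k$ and $r$.

Choose $r_0=1/(2C_1)$, so that the coefficient of $h_{k+1}$ is at most $1/2$. Since $2^{-k}h_k\to0$ and $\sum_k2^{-k}2^{3k/4}<\infty$, iteration proves (11) for $h=h_0$. Lemma 7 with $\sigma=3\tau/2$ and $\sigma'=2\tau$ then gives (12). ∎

### Conclusion of the proof

We may assume $N\ge2C_0$. Set
$$
\delta=\frac{2C_0}N,\qquad E=RN,\qquad \lambda=\Lambda\log R,\qquad r=\frac{r_0\log2}{\lambda},\qquad \tau=\min\Big\{1,\frac{E^{1/2}}R\Big\}.
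$$
By (9), $\tau\asymp E^{1/2}/R$, and
$$
\int_\Omega\frac{dx}{\delta+\rho}\lesssim\log(1+1/\delta)\lesssim\log R .
$$

Apply Proposition 8 and use $|\omega|\le h+\varphi$. By Lemma 5, on $[t_0+2\tau,t_0+3\tau]$,
$$
I_\delta\lesssim h\log R+Y^{1/6}\|\nabla(\varphi^2)\|_2^{1/3}.
$$
Hölder's inequality in time, (11) and (12) give
$$
\frac1\tau\int_{t_0+2\tau}^{t_0+3\tau}I_\delta\lesssim\lambda^2\big(y^{1/2}+R\tau\big)+\lambda^{1/2}B^{1/4}+\Big(\frac{yB}\tau\Big)^{1/6}\le Q(y),
$$
where
$$
Q(y)=\lambda^2\big(y^{1/2}+R\tau\big)+\lambda^{1/2}\big((\tau R^2y)^{1/4}+\tau^{-1/4}y^{1/2}\big)+(Ry)^{1/3}+\tau^{-1/3}y^{1/2}.
$$

The function $Q$ is increasing and concave, so only the mean dissipation matters. Take $t_0=j\tau$ for $j=0,1,2,\dots$, and call the corresponding values $y_j$. By (5),
$$
\limsup_{n\to\infty}\frac1n\sum_{j<n}y_j\le3\langle Y\rangle\lesssim E.
$$
The intervals $[(j+2)\tau,(j+3)\tau]$ cover $[2\tau,\infty)$. Jensen's inequality therefore yields
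$$
\langle I_\delta\rangle\lesssim Q(E)\lesssim\lambda^2E^{1/2}+\lambda^{1/2}R^{1/4}E^{3/8}+(RE)^{1/3}.
$$
The middle term equals $(\lambda^2E^{1/2})^{1/4}\big((RE)^{1/3}\big)^{3/4}$, so it is at most the sum of the other two. Now (10) gives
$$
N^2\lesssim\lambda^2(RN)^{1/2}+(R^2N)^{1/3}.
$$
Hence $N\lesssim\lambda^{4/3}R^{1/3}+R^{2/5}$. No constant in the argument depends on $\mathrm{Pr}$ or on the solution. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

In this section the layer is flat, $\alpha$ is constant, and all implicit constants are absolute. Integration by parts gives $2\|\mathbb Du\|_2^2=\|\nabla u\|_2^2=\|\omega\|_2^2$. Let $z=\min\{x_2,1-x_2\}$. By (3) and Hardy's inequality,
$$
\|\omega\|_2^2\le Y,\qquad \int_{\partial\Omega}\omega^2\le\alpha Y,\qquad \int_\Omega\frac{u_2^2}{z^2}\le4Y. \tag{14}
$$
Also $\langle Y\rangle\le\Gamma RN$, by (5).

**Proposition 9.** *Suppose that $K>0$, $0<\ell\le\frac12$ and $0<\theta\le1$ satisfy*
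$$
K^2\ell=RN,\qquad \alpha\ell\le\theta,\qquad \theta\ell^2K\le\mathrm{Pr},\qquad R\ell\le K. \tag{15}
$$
*Then, for $0<\delta\le1$,*
$$
\langle I_\delta\rangle\lesssim K\big(1+\theta^{1/6}\log(1+\ell/\delta)\big).
$$

*Proof.* **Step 1: the multiplier.** Let $c=(\theta\ell)^{-3}K^{-2}$. For $z,w\ge0$, define the smooth function
$$
P(z,w)=\int_0^z\frac{w^2}{1+c\zeta^3w^2}\,d\zeta .
$$
Writing $\xi=c^{1/3}zw^{2/3}$, we have
$$
P(0,w)=0,\qquad P_z=\frac{w^2}{1+\xi^3},\qquad P_{zz}=-3cz^2P_z^2. \tag{16}
$$
Also $P=c^{-1/3}w^{4/3}\Psi(\xi)$, where $\Psi(\xi)=\int_0^\xi(1+s^3)^{-1}ds$. For $w>0$, differentiation gives
$$
P_w=c^{-1/3}w^{1/3}\Big(\tfrac43\Psi+\tfrac23\xi\Psi'\Big),\qquad
P_{ww}=c^{-1/3}w^{-2/3}\Big(\tfrac49\Psi+\tfrac{14}9\xi\Psi'+\tfrac49\xi^2\Psi''\Big).
$$
The functions $\Psi$ and $\xi\Psi'$ are bounded, and $-3\Psi'\le\xi\Psi''\le0$. Therefore
$$
0\le P_w\lesssim c^{-1/3}w^{1/3},\qquad \tfrac49\Psi(\xi)\,c^{-1/3}w^{-2/3}\le P_{ww}\lesssim c^{-1/3}w^{-2/3}. \tag{17}
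$$

Let $\beta$ be the even convex $C^2$ function with $\beta(0)=\beta'(0)=0$ and $\beta''(s)=|s|(1-|s|)_+$. It satisfies
$$
\tfrac1{12}\min\{|s|^3,|s|\}\le\beta(s)\le\min\{|s|^3,|s|\},\qquad |\beta'(s)|\le\min\{s^2,1\}.
$$
Set
$$
w=K\beta(\omega/K),\qquad F(z,\omega)=P(z,w).
$$
Then
$$
w\le|\omega|\lesssim w+K^{2/3}w^{1/3}. \tag{18}
$$
We have $F_{\omega\omega}=P_{ww}(\beta')^2+K^{-1}P_w\beta''$. Treating $|\omega|\le K$ and $|\omega|>K$ separately, we deduce from (17) that
$$
0\le P_{ww}(\beta')^2\le F_{\omega\omega}\lesssim c^{-1/3}K^{-8/3}\omega^2. \tag{19}
$$

**Step 2: the balance law.** Fix $a\in(0,\frac12]$ and put $z_a=\min\{z,a\}$. Test (2) with $F_\omega(z_a,\omega)$, which vanishes on both walls. In each wall layer $\{z<a\}$, use the identity
$$
F_{\omega z}\,\partial_z\omega=\partial_z\big[F_z(z,\omega)\big]-F_{zz}
$$
together with (16). Since $\partial_1z_a=0$, we obtain
$$
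\begin{aligned}
\frac d{dt}\int_\Omega F+\int_\Omega F_{\omega\omega}|\nabla\omega|^2&+3c\int_{z<a}z^2F_z^2+\int_{x_2=a}F_z+\int_{x_2=1-a}F_z\\
&=\int_{\partial\Omega}w^2+\frac1{\mathrm{Pr}}\int_{z<a}F_z\,u\cdot\nabla z-R\int_\Omega TF_{\omega\omega}\,\partial_1\omega .
\end{aligned}
$$
Here $F$ and its derivatives are evaluated at $(z_a,\omega)$. Young's inequality gives
$$
\frac{F_z|u_2|}{\mathrm{Pr}}\le2cz^2F_z^2+\frac{u_2^2}{8c\,\mathrm{Pr}^2z^2},\qquad
RF_{\omega\omega}|\partial_1\omega|\le\tfrac12F_{\omega\omega}|\nabla\omega|^2+\tfrac12R^2F_{\omega\omega}.
$$
Using (14), (18) and (19), we conclude that
$$
\frac d{dt}\int_\Omega F+\frac12\int_\Omega F_{\omega\omega}|\nabla\omega|^2+c\int_{z<a}z^2F_z^2+\int_{x_2=a}F_z\le C\,\Theta Y, \tag{20}
$$
where
$$
\Theta=\alpha+\frac1{c\,\mathrm{Pr}^2}+\frac{R^2}{c^{1/3}K^{8/3}}
=\alpha+\frac\theta\ell\Big(\frac{\theta\ell^2K}{\mathrm{Pr}}\Big)^2+\frac\theta\ell\Big(\frac{R\ell}K\Big)^2 .
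$$
By (15), $\Theta\le3\theta/\ell$.

Let an overbar denote the average over $x_1$ and over $t\in[0,t_*]$, at fixed height. For all sufficiently large $t_*$,
$$
\frac1{\Gamma t_*}\int_0^{t_*}Y\le2K^2\ell,\qquad \frac1{\Gamma t_*}\int_\Omega F\big(\tfrac12,\omega(x,0)\big)\,dx\le\theta K^2. \tag{21}
$$
Since $F$ is nonnegative and increasing in $z$, the second inequality controls the initial term in (20) for every $a$.

In the lower half of the layer, $z=x_2$. Integrating (20) in time, first for arbitrary $a$ and then for $a=\frac12$, gives there
$$
\sup_{0<z\le1/2}\overline{F_z}(z)+\int_0^{1/2}\overline{F_{\omega\omega}|\nabla\omega|^2+cz^2F_z^2}\;dz\lesssim\theta K^2. \tag{22}
$$

**Step 3: the vorticity near the wall.** In the lower half of the layer, put
$$
f=\Big(w^{2/3}-\frac{c^{-1/3}}z\Big)_+ .
$$
This function vanishes near $z=0$, and $\{f>0\}=\{\xi>1\}$. On that set $\Psi(\xi)\ge\frac12$, so (16), (17) and (19) give
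$$
F_{\omega\omega}|\nabla\omega|^2\gtrsim c^{-1/3}\big|\nabla(w^{2/3})\big|^2,\qquad F_z\ge\frac1{2cz^3}.
$$
Hence, almost everywhere,
$$
|\partial_zf|^2\lesssim\Big(\big|\nabla(w^{2/3})\big|^2+c^{-2/3}z^{-4}\Big)\mathbf 1_{\{\xi>1\}}\lesssim c^{1/3}\big(F_{\omega\omega}|\nabla\omega|^2+cz^2F_z^2\big).
$$
By Cauchy–Schwarz in $z$ and (22),
$$
\overline{f^2}(z)\lesssim z\,c^{1/3}\theta K^2=\frac z\ell\,K^{4/3}.
$$

If $\xi\ge2$, then $w\le(2f)^{3/2}$. If $\xi\le2$, then $w^2\le9F_z$. Thus $w\lesssim f^{3/2}+F_z^{1/2}$. Jensen's inequality and (22) give
$$
\overline w(z)\lesssim K\big((z/\ell)^{3/4}+\theta^{1/2}\big).
$$
By (18) and Jensen's inequality again,
$$
\overline{|\omega|}(z)\lesssim K\big((z/\ell)^{1/4}+\theta^{1/6}\big)\qquad(0<z\le\ell).
$$
It follows that
$$
\int_0^\ell\frac{\overline{|\omega|}}{\delta+x_2}\,dx_2\lesssim K\big(1+\theta^{1/6}\log(1+\ell/\delta)\big).
$$
For the rest of the layer, Cauchy–Schwarz, (14) and (21) give
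$$
\int_\ell^1\frac{\overline{|\omega|}}{\delta+x_2}\,dx_2\le(2K^2\ell)^{1/2}\ell^{-1/2}=\sqrt2\,K.
$$
Add the last two estimates and let $t_*\to\infty$. ∎

### Conclusion of the proof

Let $N_0\ge1$ be the expression in parentheses in Theorem 2. Suppose that $N\ge MN_0$, where $M\ge2C_0$ is a large absolute constant to be chosen. Put $\delta=2C_0/N$.

By (10) and Proposition 9, there is an absolute constant $C_2$ such that
$$
N^2\le C_2K \tag{23}
$$
whenever $K,\ell,\theta$ satisfy the hypotheses of that proposition and $\theta^{1/6}\log(1+\ell/\delta)\le1$. Choose
$$
K=\frac{N^2}{2C_2},\qquad \ell=\frac{RN}{K^2},\qquad L=\log\Big(e+\frac\ell\delta\Big),\qquad \theta=\min\Big\{L^{-6},\frac{\mathrm{Pr}}{\ell^2K}\Big\}.
$$
Only the conditions $\ell\le\frac12$, $R\ell\le K$ and $\alpha\ell\le\theta$ remain to be checked.

The first two terms of $N_0$ give
$$
\ell\asymp\frac R{N^3}\le M^{-3},\qquad \frac{R\ell}K\asymp\frac{R^2}{N^5}\le M^{-5},\qquad \frac{\alpha\ell^3K}{\mathrm{Pr}}\lesssim\frac{\alpha R^3}{\mathrm{Pr}\,N^7}\le M^{-7}.
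$$
If $\alpha>0$, then $N\ge(\alpha R)^{1/3}$, so $\ell/\delta\lesssim R/N^2\le(R/\alpha^2)^{1/3}$. Hence $L\lesssim\log(e+R/\alpha^2)$, and the third term of $N_0$ gives
$$
\alpha\ell L^6\lesssim\frac{\alpha R\,\log^6(e+R/\alpha^2)}{N^3}\le M^{-3}.
$$
If $\alpha=0$, the condition $\alpha\ell\le\theta$ is trivial.

For a sufficiently large absolute $M$, all three conditions therefore hold. Then (23) gives $N^2\le N^2/2$, a contradiction. Thus $N<MN_0$, which proves Theorem 2. ∎
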